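# SLE($\kappa,\rho$) RESTRICTION FORMULAS AND CHANGE OF CENTRAL CHARGE

Claude

*Autonomous unpublished manuscript*

We show that for $c_1<c_2\le 1$, and for no other pair of distinct reals, a plane hull has a random enlargement whose restriction functional at central charge $c_2$ equals that of the original hull at central charge $c_1$. Consequently, the SLE($\kappa,\rho$) hulls with a given restriction exponent form an increasing Markov process in $\kappa\in(0,4]$. We also extend the SLE($\kappa,\rho$) restriction formula to any number of marked points.

**1. Introduction.** Let $m$ be one half of the Brownian loop measure of [6] in the upper half-plane $\mathbb H$, and let $m(K,A)$ be the mass of the loops that meet both $K$ and $A$. For $c\in\mathbb R$, put
$$Z_c(K,A)=\mathbf 1_{K\cap A=\varnothing}\,e^{c\,m(K,A)}.$$
Extending work of Lawler, Schramm and Werner [5], Dubédat ([3], Proposition 1) proved that for $\kappa\le 8/3$ the region $K$ to the left of an SLE($\kappa,\rho$) satisfies
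$$\mathbb E\,Z_c(K,A)=\phi_A'(0)^\alpha. \tag{1.1}$$
Here $A$ is attached to $(0,\infty)$, $\phi_A$ maps $\mathbb H\setminus A$ onto $\mathbb H$ with $\phi_A(z)\sim z$ at infinity, and
$$c=c(\kappa)=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad \alpha=\alpha(\kappa,\rho)=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}.$$
Thus attaching the loops of a soup of intensity $-c$ turns an SLE($\kappa,\rho$) into the SLE($8/3,\rho'$) with the same exponent $\alpha$. The corresponding formula for SLE($\kappa,\kappa-4$), $\kappa\geq 6$, led him to a precise duality conjecture.

Duality has since been proved [14, 4, 8], and much more is known about (1.1). Werner and Wu [12] pass from $8/3$ to any $\kappa\in(8/3,4]$ by attaching clusters of loops. Qian [9] constructed two-sided, radial and three-point solutions. After work of Cai and Gao [2] for $0<c\le1$ and of Cai [1] for $-2\le c<0$, Xie [13] proved that the left-hand side of (1.1) determines the law of $K$ for every $c\le 1$.

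General existence results for $c<0$ come from Cai's loop-catchers [1]. They are built from loop-erased random walks and cover $-2\le c\le 0$, that is, $2\le\kappa\le 8/3$. In this range, on finite graphs, Cai shows that changing $c$ is a pure birth process on sets. He also shows that below $-2$ positivity can fail on graphs, and that the Brownian loop-catcher does not exist.

We prove that for plane hulls there is no threshold at $-2$. A hull is a filled continuum attached to the boundary, and its base is its intersection with the boundary. Test sets are compact sets attached to the rest of the boundary. Precise definitions are in Section 2.

THEOREM 1. *Let $K$ be a hull that meets $\mathbb H$, and let $c_1\ne c_2$ be real numbers. There is a random hull $K'$ with the same base such that*
$$\mathbb E\,Z_{c_2}(K',A)=Z_{c_1}(K,A)\quad\text{for all test sets }A \tag{1.2}$$
*if and only if $c_1<c_2\le1$. In that case $K'\supset K$ a.s., and the law $Q_{c_1,c_2}(K,\cdot)$ of $K'$ is unique. These laws are Markov kernels, and $Q_{c_1,c_2}Q_{c_2,c_3}=Q_{c_1,c_3}$.*

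The kernel $Q_{c,0}$ attaches loops as in [3, 5], and $Q_{0,c}$ attaches clusters as in [12]. We derive the following consequences.

- For any $0<\kappa_1<\kappa_2\le4$, a single kernel enlarges every SLE($\kappa_1,\rho_1$) hull into the SLE($\kappa_2,\rho_2$) hull with the same exponent. The result of [3] is the case $\kappa_2=8/3$.
- For every $c\le1$, the right-hand side of (1.1) can be replaced by any finite product of such terms, with arbitrary positive exponents and arbitrary pairs of marked points on a boundary arc.
- For $c<0$, an inversion formula gives $\mathbb P(K\cap A=\varnothing)$ in terms of the restriction functional. Formulas of this kind are asked for in [13].
- For $c>1$, (1.1) has no nontrivial solution, whatever the real number $\alpha$.

The main new point is existence for $c_2<0$, and especially for $c_2<-2$, where the discrete construction is unavailable. The surplus loops are cut into excursions outside the current hull, a step that also occurs in [1]. Formula (1.1) then replaces a real power of one excursion by an SLE($\kappa,\rho$) hull, and a convexity argument shows that such replacements exhaust the surplus. The case $c_2\ge0$ adapts the cluster arguments of [2, 12]. Uniqueness is essentially Xie's theorem; we include a short proof that covers all the bases we use.

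Section 2 fixes notation and collects known results. Section 3 studies excursion functionals, which are used in Section 4 to prove existence for negative central charge. Section 5 treats nonnegative central charge. Section 6 completes the proof of Theorem 1 and gives the consequences.

**2. Hulls, loops and SLE($\kappa,\rho$) processes.** Let $\partial\mathbb H=\mathbb R\cup\{\infty\}$ and $\widehat{\mathbb H}=\mathbb H\cup\partial\mathbb H$. Unless stated otherwise, metric notions refer to a fixed Möbius identification of $\widehat{\mathbb H}$ with the closed unit disc. Compact sets carry the Hausdorff topology and its Borel $\sigma$-field.

A *base* is a nonempty proper subset $\Sigma$ of $\partial\mathbb H$ which is a finite union of closed arcs and points. The components of $\partial\mathbb H\setminus\Sigma$ are the *free arcs*. A *hull* with base $\Sigma$, or $\Sigma$-hull, is a continuum $K\subset\widehat{\mathbb H}$ such that $K\cap\partial\mathbb H=\Sigma$ and every component of $\widehat{\mathbb H}\setminus K$ meets $\partial\mathbb H$. The one-sided and two-sided chordal cases are $\Sigma=[-\infty,0]$ and $\Sigma=\{0,\infty\}$.

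A *test set* for $\Sigma$ is a compact set $A\subset\widehat{\mathbb H}\setminus\Sigma$ all of whose components meet $\partial\mathbb H$. In particular, a hull is a test set for any base that it avoids. The *$c$-transform* of a random $\Sigma$-hull $K$ is the function $A\mapsto\mathbb E\,Z_c(K,A)\in[0,\infty]$ on test sets.

The *filling* of a continuum is its union with the components of its complement in $\widehat{\mathbb H}$ that do not meet $\partial\mathbb H$. Filling $K$ does not change $Z_c(K,A)$ when $A$ is a test set.

A test set is *dyadic* if it is the intersection of the closed disc with a finite union of closed dyadic squares. There are countably many of these. Every test set is the decreasing limit of dyadic test sets that contain it in their relative interior.

The measure $m$ is conformally invariant and compatible with restriction to subdomains [6]. We also use three standard facts.

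(L1) The loops of diameter at least $\delta>0$ have finite mass.

(L2) Let $X$ be connected and not a single point. Almost every loop that meets $\overline X$ meets $X$, and it meets every continuum close enough to $\overline X$. Indeed, just after hitting $\overline X$ the path makes arbitrarily small closed loops around the hitting point, and these separate two points of $\overline X$. The same holds for a Brownian excursion with endpoints outside $\overline X$.

(L3) If two nondegenerate continua $X,Y$ share a point of $\mathbb H$, then $m(X,Y)=\infty$. Indeed, the loops that go around a small dyadic annulus centered at this point have a fixed positive mass.

A loop soup of intensity $c$ is a Poisson process with intensity measure $c\,m$; see [7] for this normalization. Two loops belong to the same cluster if a finite chain of intersecting loops joins them.

For $\kappa\le4$ and $\rho>-2$, the trace $\gamma$ of an SLE($\kappa,\rho$) with force point $0^-$ is a simple curve from $0$ to $\infty$ that avoids $(0,\infty)$ [5, 8]. We call the filling of $\gamma\cup[-\infty,0]$ the *SLE($\kappa,\rho$) hull*.

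THEOREM 2. (i) ([3] for $\kappa\le8/3$, [12] for $8/3<\kappa\le4$.) *The $c(\kappa)$-transform of the SLE($\kappa,\rho$) hull is $\phi_A'(0)^{\alpha(\kappa,\rho)}$.*

(ii) ([10].) *Consider a loop soup of intensity $c$ in the unit disc. If $c\le1$, then a.s., for every $\delta>0$, the union of the clusters of diameter at least $\delta$ is relatively compact in the open disc. If $c>1$, there is a.s. a single cluster.*

For a general test set, $\phi_A$ is defined on the unbounded component of $\mathbb H\setminus A$, and both sides in (i) depend only on that component. In [3] the formula is stated for smooth $A$. It extends by decreasing approximation, using Lemma 1(i) below. Note that $c(\cdot)$ is an increasing bijection from $(0,4]$ onto $(-\infty,1]$, and $\alpha(\kappa,\cdot)$ is an increasing bijection from $(-2,\infty)$ onto $(0,\infty)$.

Call a function $F$ on test sets *regular* if $F(A)=1$ for $A\subset\partial\mathbb H$, and $F(A_n)\to F(A)$ whenever $A_n\downarrow A$.

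LEMMA 1. *Let $K$ be a continuum with $K\cap\partial\mathbb H=\Sigma$.*

(i) *The function $Z_c(K,\cdot)$ is regular. Hence every $c$-transform with $c\le0$ is regular.*

(ii) *If $c<0$ and $K_j$ are continua converging to $K$, then $Z_c(K_j,A)\to Z_c(K,A)$ for every test set $A$.*

PROOF. If $A_n\downarrow A$, a compact set that meets every $A_n$ meets $A$. Together with (L1), this gives (i).

For (ii), (L2) shows that the indicator of the loops meeting $K_j$ converges a.e. to that of the loops meeting $K$. If $K\cap A=\varnothing$, we conclude by (L1) and dominated convergence. Otherwise $K$ and $A$ meet in $\mathbb H$, so $m(K_j,A)\to\infty$ by (L3) and Fatou's lemma. $\square$

LEMMA 2. *Let $c<0$ and let $F$ be regular. Let $C_j$ be deterministic continua converging to $C$, with $C\cap\partial\mathbb H=\Sigma$. Suppose that $K_j\supset C_j$ are random continua and that $\mathbb E\,Z_c(K_j,A)\to F(A)$ for every dyadic test set $A$. Then $F$ is the $c$-transform of a random $\Sigma$-hull containing $C$.*

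PROOF. The space of continua is compact. So, along a subsequence, $K_j$ converges in law to a continuum $K\supset C$.

Let $I$ be a closed subarc of a free arc, and let $I_n\downarrow I$ be dyadic neighborhoods of $I$. Meeting the interior of $I_n$ is an open condition, and $Z_c(K_j,I_n)\le\mathbf 1_{K_j\cap I_n=\varnothing}$. Therefore
$$\mathbb P(K\cap I\neq\varnothing)\le\liminf_j\mathbb P(K_j\cap I_n\ne\varnothing)\le1-F(I_n).$$
The right-hand side tends to $0$, so $K\cap\partial\mathbb H=\Sigma$ a.s.

Lemma 1(ii) now gives $\mathbb E\,Z_c(K,A)=F(A)$ for dyadic $A$, and regularity extends this to all test sets. The filling of $K$ is the required hull. $\square$

**3. Excursion functionals.** In this section the base is $J=[-1,1]$, and distances to $J$ are Euclidean. By Möbius invariance, the results apply to any nondegenerate arc.

Let $A$ be a test set. The component of $\mathbb H\setminus A$ adjacent to $J$ is simply connected. Let $\phi$ map it conformally onto $\mathbb H$, with $\phi$ finite on $J$. By reflection, $\phi$ is univalent in a convex neighborhood $N$ of $J$. Put
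$$D(u,v)=\frac{\phi(u)-\phi(v)}{u-v},\qquad p_A(u,v)=\frac{\phi'(u)\phi'(v)}{D(u,v)^2},$$
$$s_A(u,v)=-\partial_u\partial_v\log D(u,v)=\frac{1-p_A(u,v)}{(u-v)^2}.$$
These functions are holomorphic on $N^2$.

For $x\neq y$ in $J$, $p_A(x,y)$ is the probability that a Brownian excursion from $x$ to $y$ avoids $A$. It becomes $\phi_A'(0)$ when $x,y$ are sent to $0,\infty$. On the diagonal, $s_A(x,x)=-S\phi(x)/6$, where $S$ is the Schwarzian derivative, and this is the mass of the Brownian bubbles at $x$ that meet $A$ [5, 6]. Thus $s_A>0$ on $J^2$, unless $A\subset\partial\mathbb H$, in which case $s_A=0$.

Let $\ell_A(z,w,y)$ be the mean of $s_A$ over the product of segments $[y,z]\times[y,w]$, and write $\ell_A(x,y)=\ell_A(x,x,y)$. Integrating the definition of $s_A$ gives
$$\frac{D(z,w)D(y,y)}{D(z,y)D(w,y)}=\exp\big(-(z-y)(w-y)\,\ell_A(z,w,y)\big).$$
Let $q_A(z,y)$ be the probability that a Brownian motion from $z\in N\cap\mathbb H$, conditioned to leave $\mathbb H$ at $y\in J$, avoids $A$. It is a ratio of Poisson kernels, equal to the left-hand side above with $w=\bar z$. Hence
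$$p_A(x,y)=e^{-(x-y)^2\ell_A(x,y)},\qquad q_A(z,y)=e^{-|z-y|^2\ell_A(z,\bar z,y)}. \tag{3.1}$$

For a finite positive measure $\nu$ on $J^2$, define
$$F_\nu(A)=\exp\Big(-\int\ell_A(x,y)\,\nu(dx,dy)\Big).$$
This function is regular, since $A_n\downarrow A$ implies $s_{A_n}\to s_A$ uniformly on $J^2$, by Carathéodory convergence and reflection.

Let $\mathcal E$ be the closed convex hull of the functions $F_\nu$ for the topology of pointwise convergence. Since $F_\nu F_{\nu'}=F_{\nu+\nu'}$, the class $\mathcal E$ is stable under products.

For a $J$-hull $B$, let $g_B:\mathbb H\setminus B\to\mathbb H$ be the conformal map that fixes $\infty$ and maps the free arc onto itself. It extends to a homeomorphism from $\widehat{\mathbb H}\setminus B$ onto $\widehat{\mathbb H}\setminus J$. So it induces a bijection from the test sets that avoid $B$ onto all test sets.

Let $\mathcal E_B$ be the class of functions $G$, defined on the test sets that avoid $B$, such that $G\circ g_B^{-1}\in\mathcal E$. It is closed, convex and stable under products. We write $m(X,Y,A)$ for the mass of the loops that meet all three sets.

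LEMMA 3. *Let $B$ be a $J$-hull.*

(i) *Every $F_\nu$ belongs to $\mathcal E_B$.*

(ii) *If $O,O'$ are open subsets of $\mathbb H$ contained in $B$ and $t\ge0$, then $\exp(-t\,m(O,O',\cdot))$ belongs to $\mathcal E_B$.*

PROOF. Write $g=g_B$. Fix $\delta>0$, and let $\Gamma$ be the preimage under $g$ of the curve $\{z\in\widehat{\mathbb H}:\operatorname{dist}(z,J)=\delta\}$.

Consider a path that starts on the same side of $\Gamma$ as $B$. Its first *crossing* runs from its first visit to $\Gamma$ until its next exit from $\mathbb H\setminus B$. Further crossings are defined by repetition, and there are finitely many. If $\operatorname{dist}(A,J)>\delta$, the path can meet $g^{-1}(A)$ only during a crossing.

Suppose that the path is a Brownian motion stopped on leaving $\mathbb H$. Given the past, the image under $g$ of its $i$th crossing is a time-changed Brownian motion, from a point $z_i$ at distance $\delta$ from $J$ to its exit point $y_i\in\mathbb R$. The endpoint of the crossing is determined by $y_i$, because it is the angular limit of $g^{-1}$ there. The strong Markov property therefore gives:

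($*$) Given the $y_i$ and the portions of the path outside the crossings, the images of the crossings are independent Brownian motions from $z_i$ conditioned to leave $\mathbb H$ at $y_i$, up to time change.

We apply this to two random families of paths.

(a) Fix $x\ne y$ in $J$. Take a Brownian motion from $x+i\eta$ conditioned to leave $\mathbb H$ in $J\cap[y-\eta,y+\eta]$. Here $\eta\le\delta$ is so small that the starting point is on the same side of $\Gamma$ as $B$. The conditioning event is determined by the data in ($*$), so ($*$) still holds. By (3.1), the probability of avoiding $g^{-1}(A)$ tends to $p_{g^{-1}(A)}(x,y)$ as $\delta\to0$.

(b) Take the loops of a soup of intensity $t$ that meet both $O$ and $O'$. They all avoid $g^{-1}(A)$ with probability $\exp(-t\,m(O,O',g^{-1}(A)))$. Root each loop $\omega$ at a time chosen uniformly among those spent in $O$. By [6], the intensity measure of the rooted loops is
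$$\frac t2\int_O dz\;\frac{\mathbf 1_{\omega\cap O'\ne\varnothing}}{T_O(\omega)}\;\mu_{\mathbb H}(z,z)(d\omega).$$
Here $T_O$ is the time spent in $O$, and $\mu_U(z,w)$ is the Brownian measure on paths from $z$ to $w$ in $U$, integrated over the duration.

On the loops with exactly $n\ge1$ crossings, $\mu_{\mathbb H}(z,z)$ is obtained as follows. Run a Brownian motion from $z$, killed on $\partial\mathbb H$, to the end $w$ of its $n$th crossing, and append a path with measure $\mu_{\mathbb H\setminus\Gamma}(w,z)$. The crossings avoid $O\cup O'$, so the weight in the display depends only on the other portions. By (L1), finitely many loops of the family have a crossing. Hence ($*$) holds for the whole family.

In both cases all the $y_i$ lie in $J$. For $\operatorname{dist}(A,J)>\delta$, the family avoids $g^{-1}(A)$ with probability $\mathbb E\prod_iq_A(z_i,y_i)$. Let $x_i$ be the point of $J$ closest to $z_i$, and let $\nu_\delta$ be the sum of the masses $|z_i-y_i|^2$ placed at $(x_i,y_i)$.

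Fix $A\not\subset\partial\mathbb H$. By continuity and positivity, $\ell_A(z_i,\bar z_i,y_i)/\ell_A(x_i,y_i)\to1$ as $\delta\to0$, uniformly in the positions of the points. So (3.1) gives
$$\prod_iq_A(z_i,y_i)=F_{\nu_\delta}(A)^{\theta},$$
where $|\theta-1|$ is bounded by a deterministic quantity that tends to $0$. Since $\sup_{0\le u\le1}|u^\theta-u|\to0$ as $\theta\to1$, the avoidance probability is $\mathbb E\,F_{\nu_\delta}(A)+o(1)$. This is trivially true for $A\subset\partial\mathbb H$ as well.

The function $\mathbb E\,F_{\nu_\delta}$ belongs to $\mathcal E$. Letting $\delta\to0$ proves (ii), and shows that $A\mapsto p_A(x,y)$ belongs to $\mathcal E_B$.

To finish (i), we use the Poissonian description of one-sided restriction measures (see [11]). For $a\geq0$ and $x\ne y$,
$$e^{-a(1-p_A(x,y))}=\sum_{n\ge0}e^{-a}\frac{a^n}{n!}\,p_A(x,y)^n$$
defines an element of $\mathcal E_B$. Taking products, we see that $\exp(-\int s_A\,d\tilde\nu)$ belongs to $\mathcal E_B$ when $\tilde\nu$ has finite support off the diagonal. By weak approximation, this holds for every finite positive measure $\tilde\nu$ on $J^2$. Since $\ell_A(x,y)$ is a mean of $s_A$, every $F_\nu$ has this form. $\square$

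**4. Restriction formulas for negative central charge.** Throughout this section $c<0$. For $J$-hulls $K$ and $B$, the set $K\cdot B=K\cup g_K^{-1}(B\setminus J)$ is a $J$-hull, and $g_{K\cdot B}=g_B\circ g_K$. Splitting loops according to whether they meet $K$ gives
$$Z_c(K\cdot B,A)=Z_c(K,A)\,Z_c(B,g_K(A))\qquad\text{if }A\cap K=\varnothing. \tag{4.1}$$

LEMMA 4. *If $\nu$ is carried by a single point $(x,y)$, then $F_\nu$ is the $c$-transform of a random $J$-hull.*

PROOF. Let $a$ be the mass of $\nu$. If $a=0$, take the hull $J$.

If $a>0$ and $x\neq y$, then $F_\nu(A)=p_A(x,y)^\alpha$ with $\alpha=a/(x-y)^2$. Choose $\kappa<8/3$ and $\rho>-2$ with $c(\kappa)=c$ and $\alpha(\kappa,\rho)=\alpha$. Apply to the SLE($\kappa,\rho$) hull a Möbius map that sends its base to the segment between $x$ and $y$, and take the union with $J$. By Theorem 2(i), this hull has transform $F_\nu$.

The case $x=y$ follows from Lemma 2 and the continuity of $\ell_A$. $\square$

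The next lemma is the central step.

LEMMA 5. *Every $F_\nu$ lies in the closed convex hull of the functions $Z_c(K,\cdot)$, where $K$ ranges over $J$-hulls.*

PROOF. Let $A_1,\dots,A_n$ be test sets, and let $a_1,\dots,a_n,b$ be real numbers such that
$$\sum_ka_kZ_c(K,A_k)\ge b\quad\text{for all $J$-hulls }K. \tag{4.2}$$
By the Hahn–Banach theorem, it suffices to prove that $\sum_ka_kF_\nu(A_k)\ge b$ for all $\nu$.

Put $z_k(K)=Z_c(K,A_k)$. Put $f_k(K,\nu)=F_\nu(g_K(A_k))$ if $z_k(K)>0$, and $f_k(K,\nu)=1$ otherwise. All these numbers lie in $[0,1]$. For fixed $\varepsilon>0$, define
$$V(K,\nu)=\sum_kz_k(K)\big(a_kf_k(K,\nu)+\varepsilon\big),\qquad \Delta(K,\nu)=\sum_kz_k(K)\big(1-f_k(K,\nu)\big).$$
Let $v$ be the infimum of $V$ over all pairs $(K,\nu)$; it is finite. We claim that
$$v\le V(K,\nu)-\frac{\varepsilon}{n}\,\Delta(K,\nu)\quad\text{for all }(K,\nu). \tag{4.3}$$

Fix $(K,\nu)$. The right-hand side of (4.3) depends on $\nu$ only through the integrals of at most $n$ continuous functions $\ell_{g_K(A_k)}$ on $J^2$. By Carathéodory's theorem for convex cones, some positive measure with at most $n$ atoms has the same integrals. So we may assume that $\nu=\nu_1+\dots+\nu_n$, with each $\nu_i$ carried by one point.

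Since $1-\prod t_i\le\sum(1-t_i)$ for $t_i\in[0,1]$, we have $\Delta(K,\nu)\le\sum_i\Delta(K,\nu_i)$. After relabeling,
$$\Delta(K,\nu_1)\ge\Delta(K,\nu)/n.$$
Put $\nu'=\nu-\nu_1$.

Let $B$ be any $J$-hull. By the definition of $v$, the inequality
$$v\le\sum_{k:\,z_k(K\cdot B)>0}z_k(K\cdot B)\big(a_k\,G(g_{K\cdot B}(A_k))+\varepsilon\big)$$
holds for every $G$ of the form $F_{\nu''}$. Hence it holds for every $G\in\mathcal E$. Lemma 3(i) allows us to take $G=F_{\nu'}\circ g_B^{-1}$, which gives
$$v\le\sum_kz_k(K\cdot B)\big(a_kf_k(K,\nu')+\varepsilon\big).$$

Now let $B$ be random with $c$-transform $F_{\nu_1}$, as in Lemma 4. By (4.1), $\mathbb E\,z_k(K\cdot B)=z_k(K)f_k(K,\nu_1)$. Taking expectations yields
$$v\le\sum_kz_k(K)\big(a_kf_k(K,\nu)+\varepsilon f_k(K,\nu_1)\big)=V(K,\nu)-\varepsilon\,\Delta(K,\nu_1).$$
This proves (4.3).

By (4.3), $\Delta\to0$ along any minimizing sequence for $V$. By (4.2), $V\ge b-\Delta\max_k|a_k|$. Hence $v\ge b$. In particular,
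$$\sum_ka_kF_\nu(A_k)+n\varepsilon=V(J,\nu)\ge b.$$
Letting $\varepsilon\to0$ finishes the proof. $\square$

PROPOSITION 1. *Let $c<0$.*

(i) *Every regular $G\in\mathcal E$ is the $c$-transform of a random $J$-hull.*

(ii) *Let $K$ be a $J$-hull, let $O,O'$ be open subsets of $\mathbb H$ contained in $K$, and let $t\ge0$. Then $Z_c(K,\cdot)\exp(-t\,m(O,O',\cdot))$ is the $c$-transform of a random $J$-hull containing $K$.*

PROOF. (i) By Lemma 5, $G$ lies in the closed convex hull of the functions $Z_c(K,\cdot)$. Since there are countably many dyadic test sets, some sequence of finitely valued random $J$-hulls has transforms that converge to $G$ on all of them. Apply Lemma 2 with $C_j=J$.

(ii) The function $G(A)=\exp(-t\,m(O,O',g_K^{-1}(A)))$ is regular by (L1), and it belongs to $\mathcal E$ by Lemma 3(ii). Let $B$ have $c$-transform $G$. By (4.1), $K\cdot B$ has the required transform. $\square$

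We now pass to general bases.

PROPOSITION 2. *Let $c<0$, and let $K$ and $\widetilde K$ be $\Sigma$-hulls.*

(i) *For $c_1<c$, $Z_{c_1}(K,\cdot)$ is the $c$-transform of a random $\Sigma$-hull containing $K$.*

(ii) *The product $Z_c(K,\cdot)Z_c(\widetilde K,\cdot)$ is the $c$-transform of a random $\Sigma$-hull containing $K\cup\widetilde K$.*

PROOF. Work in the unit disc and fix $\xi\in\Sigma$. For $j\ge3$, let $O_j$ be the union of the open $1/j$-neighborhood of $(1-2/j)K$ and the set $\{|z|<1,\ |z-\xi|<2/j\}$. This set is open and connected. Its closure $C_j$ converges to $K$, and it meets the circle in an arc $J_j$ that shrinks to $\xi$. Every test set for $\Sigma$ is a test set for $J_j$ when $j$ is large.

(i) Let $H_j$ be the filling of $C_j$, which is a $J_j$-hull. By (L2),
$$Z_{c_1}(C_j,A)=Z_c(H_j,A)\exp\big(-(c-c_1)\,m(O_j,O_j,A)\big).$$
By Proposition 1(ii), this is the $c$-transform of a random $J_j$-hull containing $C_j$. By Lemma 1, it converges to the regular function $Z_{c_1}(K,\cdot)$. Lemma 2 gives the result.

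(ii) Define $\widetilde O_j$ and $\widetilde C_j$ from $\widetilde K$, using the same $\xi$. Let $H_j$ now be the filling of $C_j\cup\widetilde C_j$. Inclusion–exclusion and (L2) give
$$Z_c(C_j,A)Z_c(\widetilde C_j,A)=Z_c(H_j,A)\exp\big(c\,m(O_j,\widetilde O_j,A)\big).$$
We conclude as in (i). $\square$

**5. Clusters and nonnegative central charge.** Let $\pi$ be a measure on loops that is bounded by a multiple of $m$, and let $X_0$ and $A$ be disjoint compact sets. Given a Poisson process with intensity $\pi$, let $X$ be the union of $X_0$ and all the loops joined to $X_0$ by a finite chain. Define $X^A$ in the same way, using only the loops that avoid $A$. The following identity is a variant of the computation in [2].

LEMMA 6. *With this notation,*
$$\mathbb E\big(\mathbf 1_{\overline X\cap A=\varnothing}\,e^{\pi(X,A)}\big)=\mathbb P\big(\overline{X^A}\cap A=\varnothing\big).$$

PROOF. Condition on the loops that avoid $A$. With probability $e^{-\pi(X^A,A)}$, none of the other loops meets $X^A$, and then $X=X^A$. Otherwise $X$ meets $A$. By (L1), $\pi(X^A,A)$ is finite when $\overline{X^A}$ avoids $A$. The identity follows. $\square$

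PROPOSITION 3. *Let $0\le c\le1$ and $c_1<c$, and let $K$ be a $\Sigma$-hull. Then $Z_{c_1}(K,\cdot)$ is the $c$-transform of a random $\Sigma$-hull containing $K$.*

PROOF. Let $\pi$ equal $(c-c_1)m$ on the loops that meet $K$, and $c\,m$ on the others. Take $X_0=K$, and let $K'$ be the filling of $\overline X$. Let $A$ be a nonempty test set that avoids $K$. We first check that $\overline{X^A}\cap A=\varnothing$ a.s.

Let $K_1$ be the union of $K$ and the loops that meet $K$ and avoid $A$. By (L1), it is compact. Write $\operatorname{dist}(K_1,A)=3\varepsilon>0$. The loops that avoid $K\cup A$ form a soup of intensity $c$ in each component $U$ of $\mathbb H\setminus(K\cup A)$, and these components are simply connected. The set $X^A$ is the union of $K_1$ and the clusters of these soups that meet $K_1$.

If such a cluster comes within distance $\varepsilon$ of $A$, it contains a path of diameter at least $\varepsilon$ in
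$$R=\{z\in\widehat{\mathbb H}:\varepsilon\le\operatorname{dist}(z,A)\le2\varepsilon\}.$$
The compact set $R$ avoids $K\cup A$, so it meets only finitely many components $U$. By reflection, the Riemann map from $U$ onto the disc is continuous and injective on the compact set $R\cap\overline U$. The images of the clusters in question therefore have diameters bounded below. By Theorem 2(ii), their union is relatively compact in $\mathbb H\setminus(K\cup A)$. Hence $\overline{X^A}\cap A=\varnothing$.

Taking for $A$ closed subarcs of the free arcs, for which $X^A=X$, shows that $K'$ has base $\Sigma$. On the event $\overline X\cap A=\varnothing$, (L2) gives
$$\pi(X,A)=c\,m(K',A)-c_1m(K,A).$$
So Lemma 6 yields $\mathbb E\,Z_c(K',A)=Z_{c_1}(K,A)$. If $A$ meets $K$, both sides vanish. $\square$

For $c>1$, the same identity gives an obstruction. Call a Jordan domain $O\subset\mathbb H$ *admissible* if $\overline O\cap\partial\mathbb H$ is a nondegenerate arc disjoint from $\Sigma$.

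LEMMA 7. *Let $c>1$, let $F$ be the $c$-transform of a random $\Sigma$-hull $K$, and let $O$ be admissible. Suppose that $F$ is bounded on the test sets contained in $\overline O$. Suppose also that $F(A_j)\to F(\overline O)$ for every increasing sequence of connected test sets whose union is dense in $\overline O$. Then $K\cap\overline O=\varnothing$ a.s.*

PROOF. Let $A\subset\overline O$ be a small closed half-disc centered on $\partial\mathbb H$. Take an independent soup of intensity $c$ in $O$. Let $A_j$ be the union of $A$ and the loops joined to $A$ by a finite chain, using only loops of diameter at least $1/j$. These are increasing connected test sets. By Theorem 2(ii), their union is dense in $\overline O$.

Condition on $K$. If $K\cap A=\varnothing$, apply Lemma 6 with initial set $A$ and obstacle $K$. There are finitely many loops, so its right-hand side equals $1$. The intensity is at most $c\,m$, and therefore
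$$\mathbb E\big(Z_c(K,A_j)\mid K\big)\ge1.$$
If $K\cap\overline O=\varnothing$, then $Z_c(K,A_j)\uparrow Z_c(K,\overline O)$ by (L2). Combining the two cases,
$$F(\overline O)=\lim_j\mathbb E\,F(A_j)\ge F(\overline O)+\mathbb P(K\cap A=\varnothing,\ K\cap\overline O\ne\varnothing).$$
The last probability is therefore zero. Now shrink $A$ to its center, which is not in $K$. $\square$

**6. Change of central charge.** Propositions 2 and 3 can be applied to test sets too, because $Z_c$ is symmetric. Let $A$ be a hull whose base is an arc disjoint from $\Sigma$, and let $c'\le c\le1$. There is a random hull $A'\supset A$, with the same base as $A$, such that
$$\mathbb E\,Z_c(K,A')=Z_{c'}(K,A)\quad\text{for every $\Sigma$-hull }K. \tag{6.1}$$

The next lemma is due to Xie [13] in the chordal cases. Random test sets were already used for this purpose in [2, 1, 13].

LEMMA 8. *For $c\le1$, the law of a random $\Sigma$-hull $K$ is determined by its $c$-transform.*

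PROOF. Let $I_1,\dots,I_r$ be the free arcs, and let $A_i$ be a hull whose base is a subarc of $I_i$. Every $\Sigma$-hull separates the free arcs from one another. So if $K$ avoids all the $A_i$, they are pairwise disjoint, and a loop that meets two of them also meets $K$. Consequently,
$$\prod_iZ_c(K,A_i)=w(A_1,\dots,A_r)\,Z_c\Big(K,\bigcup_iA_i\Big).$$
Here $w=0$ unless the $A_i$ are pairwise disjoint. In that case $w=\exp(c\int(M-1)_+\,dm)$, where $M$ counts the sets $A_i$ met by a loop.

The transform thus determines $\mathbb E\prod_iZ_c(K,A_i)$. Replace the $A_i$ by independent hulls $A_i'$ given by (6.1). By Tonelli's theorem, the transform also determines $\mathbb E\prod_iZ_{c'}(K,A_i)$ for every $c'\le c$.

Fix $c'<\min(c,0)$ and put $Y=\prod_iZ_{c'}(K,A_i)\in[0,1]$. Since $Z_{c'}^k=Z_{kc'}$, all the moments of $Y$ are determined. Hence so is
$$\mathbb P(Y>0)=\mathbb P\Big(K\cap\bigcup_iA_i=\varnothing\Big).$$

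These avoidance events form a $\pi$-system. Indeed, two hulls based in $I_i$ can be replaced by the filling of their union with a subarc of $I_i$ containing both bases. Countably many of these events separate $\Sigma$-hulls, since every point outside a hull is joined to a free arc by a path that has a dyadic neighborhood avoiding the hull. They therefore generate the Borel $\sigma$-field. $\square$

PROOF OF THEOREM 1. For $c_1<c_2\le1$, Propositions 2 and 3 give existence and the inclusion $K'\supset K$. Lemma 8 gives uniqueness. We set $Q_{c_1,c_2}(K,\cdot)=\delta_K$ if $K\subset\partial\mathbb H$ or $c_1=c_2$.

For $c_2\ge0$, measurability in $K$ follows from the construction. For $c_2<0$, the map that sends a law to the values of its transform on dyadic test sets is Borel. It is injective by Lemmas 1 and 8, so its inverse is Borel by the Lusin–Souslin theorem. This gives measurability. The law $Q_{c_1,c_2}Q_{c_2,c_3}(K,\cdot)$ has $c_3$-transform $Z_{c_1}(K,\cdot)$, so it equals $Q_{c_1,c_3}(K,\cdot)$.

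Conversely, assume (1.2) with $c_1\ne c_2$. Almost surely, $K'$ meets every dyadic test set that meets $K$. Every point outside $K'$ lies in a dyadic test set that avoids $K'$. Hence $K'\supset K$ a.s. Fix a small closed half-disc $A$, centered on a free arc and disjoint from $K$. Then $m(K,A)>0$.

Suppose that $c_2>1$. By (L1) and (L2), Lemma 7 applies to $K'$ and to every admissible $O$ with $\overline O\cap K=\varnothing$. Countably many such domains cover $\mathbb H\setminus K$, so $K'=K$ a.s. Then (1.2) for $A$ forces $c_1=c_2$, a contradiction.

Suppose next that $c_2\le1$ and $c_2<c_1$. Let $c'=\min(c_2,0)$, and let $A'$ be given by (6.1) with $c=c_2$, independently of $K'$. Then
$$Z_{c'}(K,A)\ge\mathbb E\,Z_{c'}(K',A)=\mathbb E\,Z_{c_2}(K',A')=\mathbb E\,Z_{c_1}(K,A')>\mathbb E\,Z_{c_2}(K,A')=Z_{c'}(K,A).$$
The strict inequality holds because $A'$ avoids $K$ with positive probability and $m(K,A')\ge m(K,A)>0$. This is again a contradiction. $\square$

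COROLLARY 1. *Fix $\alpha>0$, and define $\rho_\kappa>-2$ by $\alpha(\kappa,\rho_\kappa)=\alpha$. For $0<\kappa_1<\kappa_2\le4$, the kernel $Q_{c(\kappa_1),c(\kappa_2)}$ carries the law of the SLE($\kappa_1,\rho_{\kappa_1}$) hull to that of the SLE($\kappa_2,\rho_{\kappa_2}$) hull. There is an a.s. increasing Markov process $(K_\kappa)_{0<\kappa\le4}$ with these marginals and transitions.*

PROOF. By (1.2) and Theorem 2(i), the image law has $c(\kappa_2)$-transform $\phi_A'(0)^\alpha$. Lemma 8 identifies it.

The finite-dimensional laws defined by the kernels are therefore consistent. They extend to a Radon probability measure on the compact space $\mathcal C^{(0,4]}$, where $\mathcal C$ is the space of continua. For $\kappa_1<\kappa_2$, the set $\{K_{\kappa_1}\subset K_{\kappa_2}\}$ is closed and has full measure, so it contains the support. The support has full measure, and all its paths are increasing. $\square$

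COROLLARY 2. (i) *For every $c\le1$ and every finite positive measure $\nu$ on $J^2$, there is a unique law on $J$-hulls with $c$-transform $F_\nu$. In particular, given pairs $x_i\ne y_i$ in $J$ and exponents $\alpha_i>0$, a unique law satisfies*
$$\mathbb E\,Z_c(K,A)=\prod_{i=1}^n\bigg(\frac{\phi'(x_i)\,\phi'(y_i)\,(x_i-y_i)^2}{(\phi(x_i)-\phi(y_i))^2}\bigg)^{\alpha_i}$$
*for all test sets $A$, with $\phi$ as in Section 3.*

(ii) *For $c<0$ and any base, the product of two $c$-transforms is a $c$-transform.*

PROOF. In (i), existence for $c<0$ is Proposition 1(i). For $0\le c\le1$, apply $Q_{-1,c}$ to the solution for central charge $-1$. Uniqueness is Lemma 8.

For (ii), average Proposition 2(ii) over independent hulls $K$ and $\widetilde K$. The law given there is measurable in $(K,\widetilde K)$, by the argument used for $Q_{c_1,c_2}$. $\square$

Take all $\alpha_i=1$ in (i). Then, for every intensity $\lambda>0$, the filled union of $J$ and $n$ independent Brownian excursions with endpoints in $J$ can be obtained by attaching a loop soup of intensity $\lambda$ to a random hull and filling. For the unfilled trace of one excursion, such a decomposition exists only when $\lambda\le2$ [1].

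COROLLARY 3. *Let $c<0$, let $F$ be the $c$-transform of a random $\Sigma$-hull $K$, and let $A$ be a hull whose base is an arc disjoint from $\Sigma$. Then*
$$\mathbb P(K\cap A=\varnothing)=\lim_{n\to\infty}\sum_{k=1}^n(-1)^{k-1}\binom nk\int F(A')\,Q_{kc,c}(A,dA').$$

PROOF. By (6.1), the integral equals $\mathbb E\big(Z_c(K,A)^k\big)$. The sum is therefore $\mathbb E\big(1-(1-Z_c(K,A))^n\big)$, which increases to $\mathbb P(Z_c(K,A)>0)$. $\square$

COROLLARY 4. *Let $c>1$ and $\alpha\in\mathbb R$. Suppose that a random hull with base $[-\infty,0]$ or $\{0,\infty\}$ satisfies (1.1) for all test sets attached to $(0,\infty)$. Then it is a.s. equal to $[-\infty,0]$, and $\alpha=0$.*

PROOF. The number $\phi_A'(0)$ is the probability that a Brownian excursion from $0$ to $\infty$ avoids $A$. By monotonicity and (L2), $\phi_A'(0)^\alpha$ satisfies the hypotheses of Lemma 7 for every admissible domain attached to $(0,\infty)$. Countably many of these domains cover $\mathbb H$, so the hull is a.s. contained in $\partial\mathbb H$. Being connected, it is $[-\infty,0]$, and its transform is identically $1$. $\square$

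For $c_2\ge0$, the kernel $Q_{c_1,c_2}$ is explicit. For $c_2<0$, our argument gives existence and a characterization, but no sampling procedure. We do not know a pathwise construction when $c_2<-2$.
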